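\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[boxed]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hspace{\labelsep}{\sl\noindent #1:\/}]}{\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Os}{O^{*}}

\title{Explicit Conflict Resolution and Two-Stage Group Testing\\ with $k\log^{2+o(1)} n$ Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown set of at most $k$ out of $n$ items is given, and a test selects one of its members if it contains that member and no other. Koml\'os and Greenberg showed in 1985 that some fixed sequence of $O(k\log(2n/k))$ tests selects all the members, provided each is removed once it is selected. Their proof is probabilistic, and the explicit constructions need $k\log^c n$ tests for an unspecified $c\geq5$. We construct, in deterministic polynomial time, such a sequence of length $k\log^2(2n/k)(\log\log n)^{O(1)}$. We get the same bound for selective families and for two-stage group testing, and the exponent $4$ for general selectors. We also prove that linear codes of characteristic two cannot give selective families of optimal size.
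\end{abstract}

\section{Introduction}

A non-adaptive group testing scheme for $k$ defectives has to isolate every member of every small set, and this makes its size nearly quadratic in $k$. Many applications ask for less. In a radio network it is enough that one informed neighbor of a node transmits alone \cite{CGR,CMS}. On a multiple-access channel a station falls silent once it has been heard, which makes the others easier to isolate \cite{KG}. A laboratory that is allowed a second round of tests only needs the first round to produce a short list of suspects \cite{DGV}.

In each of these problems $O(k\log(2n/k))$ tests suffice \cite{CMS,KG,DGV}. The tests are chosen at random, however, and no efficient way to verify them is known. Porat and Rothschild \cite{PR} matched the probabilistic bound explicitly when every member has to be isolated. They asked whether this can be done for \emph{selectors}, which may leave some members unisolated. The present paper is about that question.

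\subsection{Dispersers and Extractors}

The usual way to build a selector is to hash the items into bins, and then to isolate inside each bin. Since the unknown set is arbitrary, one needs a family of hash functions such that every set is spread well by one of them. Dispersers and extractors provide such families. Their quality is measured by the \emph{degree}, which is the number of functions, and by the \emph{entropy loss}, which governs how many members of the set still share a bin. Explicit constructions have a hard time keeping both small.

\subsection{Previous Results}

Indyk \cite{Indyk} constructed selectors of size $k\cdot\poly(\log n)$. Chlebus and Kowalski \cite{CK} obtained size $(k^2/\ell)\poly(\log n)$ when fewer than $\ell$ members may stay unisolated. The probabilistic bound is $O((k^2/\ell)\log(2n/k))$ \cite{DGV}. Both constructions place a superimposed code in every bin of the disperser of Ta-Shma, Umans and Zuckerman \cite{TUZ}. Even with the codes of \cite{PR}, this argument gives the size
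\[
O\left((k^2/\ell)\cdot D\cdot\log^4 n\right).
\]
Here the degree $D$ is an unspecified power of $\log n$, and it is necessarily $\Omega(\log(n/\ell))$ \cite{RT}. Recent applications still rely on this disperser \cite{BZ,WX}, and we know of no better explicit bound that holds for all $k$. Cheraghchi \cite{Che} brought extractors and lossless condensers to noisy group testing.

Our hash functions are built from known ideas. Using one part of a weak source as the seed for another part is block-source extraction \cite{NZ}. Trying all the places at which the source might be cut goes back to Saks, Srinivasan and Zhou \cite{SSZ} and to Ta-Shma \cite{TS}. Drawing the seed from a short block, in order to keep the degree linear, is due to Zuckerman \cite{Zuc}. We add two things. First, we use blocks of all dyadic lengths, and give each a number of seeds proportional to its length. Second, we isolate inside a bin at a cost nearly linear in its load. As a result a polylogarithmic entropy loss, which would ruin the bound above, costs only a power of $\log\log n$.

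\subsection{Our Results}

Logarithms are to base two, $n\geq4$, and $\Os(\cdot)$ hides a factor $(\log\log n)^{O(1)}$. As in \cite{PR}, \emph{explicit} means constructible in deterministic time polynomial in $n$.

\begin{thm}\label{thm:resolve}
For all $1\leq k\leq n$ there is an explicit $k$-resolving sequence on $n$ items of length $\Os(k\log^2(2n/k))$. In particular, there is an explicit $k$-selective family of this size.
\end{thm}

\begin{thm}\label{thm:twostage}
For all $1\leq k\leq n$ there is an explicit two-stage scheme that identifies any set of at most $k$ defectives out of $n$ items. Its first stage has $\Os(k\log^2(2n/k))$ tests. Its second stage tests $\Os(k\log(2n/k))$ items individually.
\end{thm}

\begin{thm}\label{thm:selector}
For all $1\leq\ell\leq k\leq n$ there is an explicit $(k,\ell)$-selector on $n$ items of size $\Os((k^2/\ell)\log^4(2n/k))$.
\end{thm}

These results fall short of closing the gap that Porat and Rothschild asked about. In Theorems~\ref{thm:resolve} and~\ref{thm:twostage} a factor $\Os(\log(2n/k))$ remains. Lemma~\ref{lem:linear} shows that their method, over fields of characteristic two, cannot close the gap either.

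\subsection{The Paper Outline}

Section~\ref{sec:def} defines the problems. Section~\ref{sec:background} lists the results we quote, proves the limitation of linear codes, and handles small sets. Section~\ref{sec:main} proves the three theorems by reducing large sets to small ones. The hash functions for this reduction are built in Section~\ref{sec:spread}.

\section{Problem Definitions}\label{sec:def}

A \emph{test} is a subset of the universe. A test $T$ \emph{selects} $x$ from $A$ if $A\cap T=\{x\}$.

\begin{defn}
A family of tests is \emph{$k$-selective} if it selects some element from every nonempty set of size at most $k$. It is a \emph{$(k,\ell)$-selector} if, from every set of size at most $k$, it selects all but fewer than $\ell$ elements. An $(r,1)$-selector is called an \emph{$r$-SSF} (strongly-selective family).
\end{defn}

In the notation of \cite{CK}, a $(k,\ell)$-selector is an $(n,k,k-\ell+1)$-selector.

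\begin{defn}
To \emph{run} a sequence of tests on $A$ is to go over the tests in order, and to remove an element from the current set whenever a test selects it from that set. The sequence is \emph{$k$-resolving} if it empties every set of size at most $k$.
\end{defn}

This is the conflict resolution problem of \cite{KG}. The first removal shows that a $k$-resolving sequence is a $k$-selective family.

\begin{defn}
In group testing, a test is \emph{positive} if it contains a defective item and \emph{negative} otherwise. A \emph{two-stage scheme} performs a fixed family of tests, and then tests individually each \emph{suspect}, meaning each item that lies in no negative test.
\end{defn}

\section{Background}\label{sec:background}

A random variable has \emph{min-entropy} at least $b$ if none of its values has probability above $2^{-b}$. Distances between distributions are total variation distances.

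\begin{defn}
A map $E:\bits^a\times Y\to\bits^m$ is a \emph{$(b,\epsilon)$-extractor} if $E(X,y)$ is within $\epsilon$ of uniform whenever $X$ has min-entropy at least $b$ and the seed $y\in Y$ is uniform and independent of $X$. It is \emph{strong} if, for every such $X$, the distance of $E(X,y)$ from uniform is at most $\epsilon$ on average over fixed $y$.
\end{defn}

We quote four results. The maps and the graph in the first three can be evaluated in time polynomial in the lengths of the strings involved.

\begin{fact}[{\cite[Theorem 3.3]{GUV}}, with $h=2$]\label{fact:guv}
Let $w,b\geq1$ be integers and let $0<\epsilon<1$. Let $q$ be the least power of two with $q\geq wb/\epsilon$, and let $a=b\log q$. There are maps $g_1,\dots,g_q:\bits^w\to\bits^a$ such that $\frac1q\sum_y|g_y(S)|\geq(1-\epsilon)|S|$ whenever $|S|\leq2^b$.
\end{fact}

\begin{fact}\label{fact:ext}
Fix $\epsilon>0$. For all integers $1\leq b\leq a$ there are
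\begin{enumerate}
\item[(i)] a strong $(b,\epsilon)$-extractor from $a$ bits to $\lfloor b/2\rfloor$ bits with $\poly(a)$ seeds \cite{GUV};
\item[(ii)] a $(b,\epsilon)$-extractor from $a$ bits to $b$ bits whose seed has $O(\log^3(2a))$ bits \cite{RRV}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{TUZ}]\label{fact:tuz}
For every power of two $K\leq2^a$ there is a bipartite graph with left side $\bits^a$, left degree $D=\poly(a)$ and $R=\Omega(KD/a^3)$ right vertices, in which any $K$ left vertices have at least $R/2$ neighbors.
\end{fact}

\begin{fact}[\cite{PR}]\label{fact:pr}
On a universe of size at most $2^w$, an $r$-SSF of size $O(r^2w)$ can be constructed in time $2^{O(w)}$.
\end{fact}

\subsection{A Limitation of Linear Codes}

The tests of \cite{PR} come from a linear code. There is one for each position and each letter, and it holds the codewords that have this letter in this position. In characteristic two, these tests are the fibers of $\mathbb F_2$-linear maps. Such families are never of optimal size when $k$ grows and $k\leq n^{1/8}$.

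\begin{lem}\label{lem:linear}
Let $n=2^L$ and $k=2^j$, with $2\leq j\leq L/8$. Suppose that the fibers of some surjective linear maps $f:\mathbb F_2^L\to\mathbb F_2^{m_f}$ form a $k$-selective family. Then $\sum_f2^{m_f}=\Omega(k\log n\log\log k)$.
\end{lem}
\begin{proof}
If some $m_f$ exceeds $L/4$, the sum exceeds $kn^{1/8}$ and we are done. Assume otherwise. We build subspaces $0=V_0\subset\dots\subset V_j$ with $\dim V_i=i$.

At step $i<j$, consider the maps with $m_f\geq j$ that are injective on $V_i$. Choose a maximal collection $\mathcal B_i$ of them with $\sum_{f\in\mathcal B_i}(m_f-i)\leq L/2$. The conditions $f(v)\in f(V_i)$, for $f\in\mathcal B_i$, define a subspace of dimension at least $L/2>i$. So some $v\notin V_i$ satisfies them, and we let $V_{i+1}$ be spanned by $V_i$ and $v$. No map of $\mathcal B_i$ is injective on $V_{i+1}$. Hence the collections $\mathcal B_i$ are disjoint.

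The family selects an element from $V_j$, so some map is injective on $V_j$. That map was considered at every step and never chosen. By maximality, $\sum_{f\in\mathcal B_i}(m_f-i)>L/4$ for all $i$. Since $m_f-i\leq2^{m_f-j}(j-i)$, we get
\[
\sum_f2^{m_f}\;\geq\;k\sum_{i=0}^{j-1}\frac{L}{4(j-i)}\;=\;\Omega(kL\log j).
\]
\end{proof}

\subsection{Reducing Condensers to Selectors}

The next lemma is what we shall use inside a bin. It runs the argument of \cite{Indyk,CK} after the items have been shortened by Fact~\ref{fact:guv}. The shortening takes nearly linearly many seeds, and after it any polynomial overhead is affordable.

\begin{lem}\label{lem:small}
Let $U$ be a universe of size at most $2^w$, and let $1\leq\ell\leq k$.
\begin{enumerate}
\item[(i)] If $k\leq2^b$ and $\ell\geq k/2$, there is a $(k,\ell)$-selector on $U$ of size $kw\cdot\poly(b,\log2w)$.
\item[(ii)] If $\ell\leq2^b$, there is a $(k,\ell)$-selector on $U$ of size $(k^2/\ell)w^2\cdot\poly(b,\log2w)$.
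\item[(iii)] If $2\leq k\leq2^b$ is a power of two, there is a $k$-resolving sequence on $U$ of length $kw\cdot\poly(b,\log2w)$.
\end{enumerate}
All three can be constructed in time $2^{O(w+b\log(2wb))}$.
\end{lem}
\begin{proof}
Regard $U$ as a subset of $\bits^w$, and take the maps $g_y$ of Fact~\ref{fact:guv} with $\epsilon=1/8$. Then $q=O(wb)$ and $a=\poly(b,\log2w)$. Let $K$ be the largest power of two not exceeding $\lceil\ell/2\rceil$, so that $K\geq\ell/4$. Take the graph of Fact~\ref{fact:tuz}, and call the neighborhoods of its right vertices \emph{pools}. There are $R\leq2KD\leq\ell\cdot\poly(a)$ pools.

Suppose that $\bits^a$ carries nonnegative weights of total at most $k$, and that $S\subseteq\bits^a$ has at least $\ell/2$ elements. At least $R/2$ pools meet $S$, and the weights of all the pools add up to at most $kD$. Therefore
\begin{equation}\label{eq:pool}
\text{some pool meets $S$ and has weight at most } r:=\lceil2kD/R\rceil=O(a^3k/\ell).
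\end{equation}

For (i) and (ii), let $Z\subseteq A\subseteq U$ with $|A|\leq k$ and $|Z|=\ell$. We must select from $A$ some element of $Z$.

(i) The tests are the sets $g_y^{-1}(P\cap T)$, where $P$ is a pool and $T$ belongs to an $r$-SSF on $\bits^a$. Here $r=O(a^3)$, so by Fact~\ref{fact:pr} there are $qk\cdot\poly(a)$ tests. Choose $y$ with $|g_y(A)|\geq\frac78|A|$. Then at most $|A|/4\leq\ell/2$ elements of $A$ share their image with another element of $A$. Let $S$ consist of the images of the elements of $Z$ that do not, so that $|S|\geq\ell/2$. Give weight one to each point of $g_y(A)$. By \eqref{eq:pool}, some pool $P$ contains a point $g_y(x)\in S$, with $x\in Z$, and at most $r$ points of $g_y(A)$. Some $T$ selects $g_y(x)$ from $g_y(A)\cap P$. Then $g_y^{-1}(P\cap T)$ selects $x$ from $A$.

(ii) The tests are the sets $g_y^{-1}(P)\cap T$, where now $T$ belongs to an $r$-SSF on $U$. There are $O(qRr^2w)$ of them, which is within the stated bound. Choose $y$ with $|g_y(Z)|\geq\ell/2$, and put $S=g_y(Z)$. Weigh each point by the number of its preimages in $A$. By \eqref{eq:pool}, some set $g_y^{-1}(P)$ contains an element $x\in Z$ and at most $r$ elements of $A$. Some $T$ selects $x$ from these.

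(iii) Concatenate the $(\kappa,\kappa/2)$-selectors of part (i) for $\kappa=k,k/2,\dots,2$. A test that selects $x$ from a set also selects it from every subset that still contains $x$. So if at most $\kappa$ elements are present when the selector for $\kappa$ begins, fewer than $\kappa/2$ are present when it ends. After the last selector none is left. The lengths form a geometric series.
\end{proof}

\section{Main Theorems}\label{sec:main}

Put $L=\lceil\log n\rceil$. We work on the universe $\bits^L$, and restrict the tests to the $n$ items at the end. A \emph{bin} of a map $h:\bits^L\to[M]$ is one of the $M$ sets $h^{-1}(i)$. The following theorem is proved in Section~\ref{sec:spread}.

\begin{thm}\label{thm:spread}
There is an integer $B=O(\log^4L)$, with $2^B\geq8L$, for which the following holds. Let $0\leq s\leq L$ be an integer, and put
\[
\Delta_s=L-s+B,\qquad M=2^{\max(0,\,s-B)}.
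\]
There is an explicit family $\mathcal H_s$ of $\Os(\Delta_s)$ maps $\bits^L\to[M]$ with this property. For every set $Z$ of size $2^s$ there is an $h\in\mathcal H_s$ such that at least $3M/4$ bins of $h$ each contain at least $2^s/(16\Delta_sM)$ elements of $Z$.
\end{thm}

Note that $2^s/M$ is a power of two between $1$ and $2^B$. Call a bin of a map in $\mathcal H_s$ \emph{narrow} if it has at most $8\cdot2^L/M$ elements. The maps in $\mathcal H_s$ have $\Os(\Delta_sM)$ narrow bins altogether, each of size at most $2^{\Delta_s+3}$.

We shall apply Lemma~\ref{lem:small} to narrow bins, always with $w=\Delta_s+3$ and $b=B+4$. With these values $\poly(b,\log2w)=\Os(1)$, and the construction time is $2^{O(L)}$. So all the constructions of this section are explicit.

\begin{lem}\label{lem:bin}
Let $Z,A\subseteq\bits^L$ with $|Z|=2^s$. Some narrow bin of a map in $\mathcal H_s$ contains at least $2^s/(16\Delta_sM)$ elements of $Z$ and at most $8|A|/M$ elements of $A$.
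\end{lem}
\begin{proof}
Take the map that Theorem~\ref{thm:spread} gives for $Z$. At most $M/8$ of its bins are not narrow, and at most $M/8$ contain more than $8|A|/M$ elements of $A$. This rules out fewer than $3M/4$ bins.
\end{proof}

Let $s_0=\lfloor\log k\rfloor$, so that $\Delta_{s_0}=\Os(\log(2n/k))$. Algorithm~\ref{alg:resolve} builds the resolving sequence.

\begin{algorithm}[H]\caption{Constructing a resolving sequence}\label{alg:resolve}
\For{$s=s_0,s_0-1,\dots,0$}{
 \ForEach{narrow bin $U$ of a map in $\mathcal H_s$}{
  append the $(16\cdot2^s/M)$-resolving sequence on $U$ from Lemma~\ref{lem:small}(iii)\;
 }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:resolve}]
Run the sequence on a set of size at most $k<2^{s_0+1}$. We show that if the set $A$ present at the start of phase $s$ has fewer than $2^{s+1}$ elements, then fewer than $2^s$ survive the phase. By induction, nothing survives phase $0$.

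Suppose that a set $Z\subseteq A$ of size $2^s$ survives. By Lemma~\ref{lem:bin}, some narrow bin $U$ contains an element of $Z$ and at most $16\cdot2^s/M$ elements of $A$. When the tests of $U$ are reached, the current set is a subset of $A$. Those tests therefore remove all of its elements that lie in $U$. This includes an element of $Z$, a contradiction.

Phase $s$ has $\Os(\Delta_sM)$ bins, with $\Os(\Delta_s2^s/M)$ tests in each. The total length is therefore
\[
\sum_{s=0}^{s_0}\Os\left(2^s\Delta_s^2\right)=\sum_{i=0}^{s_0}\Os\left(2^{s_0-i}(\Delta_{s_0}+i)^2\right)=\Os\left(k\Delta_{s_0}^2\right).
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twostage}]
Let $s=\lceil\log(128k\Delta_{s_0})\rceil$. We design a first stage that leaves fewer than $2^s$ non-defective suspects. The second stage then has at most $k+2^s=\Os(k\log(2n/k))$ tests.

If $s>L$, the empty first stage will do. Otherwise put $\kappa=\lceil8k/M\rceil$, which is at most $2^B$. In every narrow bin of a map in $\mathcal H_s$, use the $(2\kappa,\kappa)$-selector of Lemma~\ref{lem:small}(i). Since $\Delta_{s_0}\leq L+B\leq2^B$, we have $M\leq256k$, and so $M\kappa=O(k)$. Also $\Delta_s\leq\Delta_{s_0}$. The number of tests is thus $\Os(\Delta_sM\cdot\kappa\Delta_s)=\Os(k\Delta_{s_0}^2)$.

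Let $A$ be the set of defectives, and suppose that $Z$ is a set of $2^s$ non-defective suspects. We have $2^s/(16\Delta_sM)\geq8k/M$. By Lemma~\ref{lem:bin}, some narrow bin $U$ contains at most $\kappa$ defectives and a set $Z'\subseteq Z$ of size $\kappa$. The selector on $U$ selects some $x\in Z'$ from $(A\cap U)\cup Z'$. The test that does so is negative and contains $x$. Hence $x$ is not a suspect, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selector}]
If $k^2/\ell\geq n$, use the $n$ singletons. Otherwise $n/\ell\leq(n/k)^2$. So with $s=\lfloor\log\ell\rfloor$ we have $\Delta_s=\Os(\log(2n/k))$. Put
\[
\kappa=\lfloor8k/M\rfloor,\qquad\zeta=\lceil2^s/(16\Delta_sM)\rceil .
\]
Then $\zeta\leq2^s/M\leq\min(\kappa,2^B)$. In every narrow bin of a map in $\mathcal H_s$, use the $(\kappa,\zeta)$-selector of Lemma~\ref{lem:small}(ii). The number of tests is
\[
\Os\left(\Delta_sM\cdot\frac{\kappa^2}{\zeta}\cdot\Delta_s^2\right)=\Os\left(\frac{k^2}{\ell}\Delta_s^4\right).
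\]

Let $|A|\leq k$, and suppose that $Z\subseteq A$ consists of $2^s$ unselected elements. By Lemma~\ref{lem:bin}, some narrow bin contains at most $\kappa$ elements of $A$, of which at least $\zeta$ belong to $Z$. The selector on that bin selects one of the latter from $A$, a contradiction. So fewer than $2^s\leq\ell$ elements are unselected.
\end{proof}

\section{Spreading a Set with Nearly Linear Degree}\label{sec:spread}

In this section we prove Theorem~\ref{thm:spread}. The extractor of Fact~\ref{fact:ext}(ii) would spread $Z$ over enough bins, but it has far too many seeds. We therefore let each item supply its own seed. We cut a window out of the item, extract a seed from the window, and use that seed on the bits that precede the window.

Subsection~\ref{sub:seed} shows that a window of length $w$ costs $\Os(w)$ maps. Subsection~\ref{sub:window} shows that a dyadic window near the end of the string always works. There are at most $\Delta_s/w$ such windows of length $w$, so every length costs $\Os(\Delta_s)$ maps. Subsection~\ref{sub:family} puts the two together.

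Let $d=O(\log^3L)$ be a seed length that suffices in Fact~\ref{fact:ext}(ii), with $\epsilon=1/16$, for all inputs of at most $L$ bits. Set
\[
\lambda=\lceil\log8L\rceil,\qquad\beta=2d+\lambda,\qquad C=\lambda\beta+\lambda,\qquad B=C+\lambda .
\]
If $s\leq B$, then $M=1$ and the constant map proves the theorem. We assume from now on that $s>B$, and write $m=s-B$.

\subsection{Extracting a Seed from a Window}\label{sub:seed}

\begin{lem}\label{lem:seed}
For $2d\leq w\leq L$ there is a strong $(2d,1/16)$-extractor $E_w$ from $w$ bits to $d$ bits with $\Os(w)$ seeds. It can be evaluated in time $\poly(L)$.
\end{lem}
\begin{proof}
Take the maps $g_y$ of Fact~\ref{fact:guv} with $b=2d$ and $\epsilon=1/32$. Then $q=\Os(w)$ and $a=\poly(\log L)$. Let $E$ be the strong $(2d,1/32)$-extractor on $a$ bits from Fact~\ref{fact:ext}(i), and define $E_w(x,(y,y'))=E(g_y(x),y')$. This has $q\cdot\poly(a)=\Os(w)$ seeds.

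A distribution of min-entropy at least $2d$ is a mixture of uniform distributions on sets of size $2^{2d}$. So it suffices to treat $X$ uniform on such a set $S$. For fixed $y$, leave mass $1/|S|$ on each point of $g_y(S)$, and move the excess to unused points. This shows that $g_y(X)$ is within $1-|g_y(S)|/|S|$ of a distribution of min-entropy $2d$. That distance averages at most $1/32$, and $E$ adds at most $1/32$.
\end{proof}

\subsection{Finding a Good Window}\label{sub:window}

Number the bits of a string from right to left, starting at $1$. For an interval $(u,v]$, the \emph{window} of $x$ consists of its bits $u+1,\dots,v$. Its \emph{prefix} consists of its bits $v+1,\dots,L$. An interval is \emph{dyadic} if it has the form $(i2^j,(i+1)2^j]$ for integers $i,j\geq0$. Put
\[
W=\min(L,\;L-s+C+2),
\]
so that $W\leq\Delta_s$. The interval $(0,W]$ contains fewer than $2W$ dyadic intervals, and their lengths add up to at most $\lambda W$.

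\begin{lem}\label{lem:window}
Let $Z\subseteq\bits^L$ have size $2^s$. There are a dyadic interval $(u,v]\subseteq(0,W]$ and a subset $Z'\subseteq Z$ of size at least $2^s/(8W)$ such that, for $X$ uniform on $Z'$:
\begin{enumerate}
\item[(i)] the prefix of $X$ has min-entropy at least $m$;
\item[(ii)] given any value of the prefix, the window of $X$ has min-entropy at least $2d$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that two elements of $Z$ are in the same \emph{$t$-class} if they agree on bits $t+1,\dots,L$. Let $N_t(x)$ be the size of the $t$-class of $x$. Thus
\[
1=N_0(x)\leq N_1(x)\leq\dots\leq N_L(x)=2^s .
\]

We first set aside two kinds of elements. The first kind has $N_{t+1}(x)>8L\,N_t(x)$ for some $t<L$. A $(t+1)$-class is a union of at most two $t$-classes, so each $t$ accounts for at most a $2/(8L)$ fraction of $Z$. This makes at most a quarter of $Z$ in all. The second kind has $N_W(x)\leq2^C$. If $W=L$ there are no such elements, because $s>C$. Otherwise there are at most $2^{L-W}2^C=2^s/4$ of them.

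At least half of $Z$ remains. Let $x$ be a remaining element, and let $t$ be the largest index with $N_t(x)\leq2^C$. Then $t<W$, and
\[
N_t(x)\;\geq\;\frac{N_{t+1}(x)}{8L}\;>\;2^{C-\lambda}\;=\;2^{\lambda\beta}.
\]
The binary expansion of $t$ splits $(0,t]$ into at most $\lambda$ dyadic intervals $(u,v]$. The product of the ratios $N_v(x)/N_u(x)$ over these intervals is $N_t(x)$. So one of them satisfies
\begin{equation}\label{eq:good}
2^{\beta}N_u(x)\;\leq\;N_v(x)\;\leq\;2^C .
\end{equation}
There are fewer than $2W$ possible intervals. Hence, for one of them, \eqref{eq:good} holds on a set $Z_1\subseteq Z$ of size at least $2^s/(4W)$. Fix this interval.

Obtain $Z'$ from $Z_1$ by discarding every $v$-class in which $Z_1$ has a share smaller than $1/(8W)$. This discards at most $2^s/(8W)$ elements of $Z_1$, so $|Z'|\geq2^s/(8W)$.

Now let $x\in Z'$, and recall that $8W\leq2^\lambda$. By \eqref{eq:good}, the probability that $X$ has the same prefix as $x$ is at most
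\[
\frac{N_v(x)}{|Z'|}\;\leq\;2^{C+\lambda-s}\;=\;2^{-m}.
\]
Given that it does, $X$ is uniform on at least $N_v(x)/(8W)$ elements. At most $N_u(x)$ of these have the same window as $x$. So the conditional probability of that window is at most $8W\,2^{-\beta}\leq2^{-2d}$.
\end{proof}

\subsection{Assembling the Family}\label{sub:family}

For $m\leq p\leq L$, let $\Ext_p:\bits^p\times\bits^d\to\bits^m$ be the $(m,1/16)$-extractor of Fact~\ref{fact:ext}(ii). Identify $\bits^m$ with $[M]$.

\begin{algorithm}[H]\caption{Constructing the family $\mathcal H_s$}\label{alg:spread}
\ForEach{dyadic interval $(u,v]\subseteq(0,W]$ with $v-u\geq2d$ and $L-v\geq m$}{
 \ForEach{seed $y$ of $E_{v-u}$}{
  insert the map $x\mapsto\Ext_{L-v}\big(\mathrm{prefix}(x),\,E_{v-u}(\mathrm{window}(x),y)\big)$\;
 }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
By Lemma~\ref{lem:seed}, an interval of length $w$ contributes $\Os(w)$ maps. The lengths add up to at most $\lambda W$, so $|\mathcal H_s|=\Os(\Delta_s)$. Each map can be evaluated in time $\poly(L)$.

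Given $Z$, take $(u,v]$, $Z'$ and $X$ from Lemma~\ref{lem:window}. The two entropy bounds force $L-v\geq m$ and $v-u\geq2d$, so Algorithm~\ref{alg:spread} uses this interval. Write $X_1$ for the prefix of $X$ and $X_2$ for its window.

Apply Lemma~\ref{lem:seed} given each value of $X_1$, and average over $X_1$. We obtain a seed $y$ for which the pair $(X_1,E_{v-u}(X_2,y))$ is within $1/16$ of the pair formed by $X_1$ and $d$ independent uniform bits. The extractor $\Ext_{L-v}$ takes the latter pair to within $1/16$ of uniform. So for the map $h$ given by $(u,v]$ and $y$, the value $h(X)$ is within $1/8$ of uniform on $[M]$.

It follows that at most $M/4$ values have probability below $1/(2M)$. Each of the other bins contains at least
\[
\frac{|Z'|}{2M}\;\geq\;\frac{2^s}{16WM}\;\geq\;\frac{2^s}{16\Delta_sM}
\]
elements of $Z$.
\end{proof}

\section{Conclusion and Open Problems}

We have constructed resolving sequences, selective families and two-stage schemes whose size is within a factor $\Os(\log(2n/k))$ of the probabilistic bounds. The main open problem is to remove this factor. In our construction one logarithm pays for locating the window, and the other pays for separating the few items that share a bin. Of the maps in $\mathcal H_s$ we know only that one is good, so each must carry a full set of separating tests. A construction of optimal size would presumably have to make the same tests serve both purposes. It would also be interesting to lower the exponent for general selectors from $4$ to $2$, and to decide whether $\log\log k$ can be replaced by $\log k$ in Lemma~\ref{lem:linear}.

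\end{document}
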